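\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Que}{Question}
\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fl}{\mathfrak l}
\newcommand{\bw}{\mathbf w}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Cl}{Cl}
\renewcommand{\arraystretch}{1.25}

\title[Submodule Structure of the Degenerate Principal Series of $E_n$]{The Submodule Structure of the Degenerate Principal Series of Exceptional Groups of Type $E_6$, $E_7$ and $E_8$ over $p$-adic Fields}
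\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E50, 20G41, 20G05}

\begin{document}
\begin{abstract}
We determine the Jordan--H\"older series and the lattice of subrepresentations of every degenerate principal series of a split, simply-connected $p$-adic group of type $E_6$, $E_7$ or $E_8$. All of them are multiplicity free, except for one contragredient pair for $E_8$, of length $14$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a split, simple, simply-connected group of type $E_6$, $E_7$ or $E_8$ over a non-Archimedean local field $F$. The purpose of this paper is to settle the following question.

\begin{Que}\label{Q}
Let $\Omega$ be a character of a maximal Levi subgroup $M$ of $G$, and let $\pi=i_M^G(\Omega)$ be the normalized induction. What are the Jordan--H\"older factors of $\pi$, and what is its lattice of subrepresentations?
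\end{Que}

Earlier work on this question includes the following.
\begin{itemize}
\item The composition factors are known for general linear groups \cite{Ze}, for symplectic and orthogonal groups \cite{Ja,BJ}, and for $G_2$ \cite{Mu}.
\item For $F_4$, the points of reducibility were found in \cite{CJ}. Kazhdan--Lusztig multiplicities for $G_2$ and $F_4$ were computed in \cite{Ci}.
\item For $E_6$, $E_7$ and $E_8$, Halawi and Segal \cite{HS6,HS7,HS8} found, with the help of a computer, the points of reducibility and the lengths of the socle and cosocle. They left two cases for $E_8$ open.
\end{itemize}

For type $E_n$, these results describe only the top and the bottom of $\pi$. Theorem \ref{main} answers Question \ref{Q} in all cases. The lattice is always finite and distributive, and we give it explicitly. For $E_7$, the lengths which occur are $1,2,3,4,5,7,9$ and $11$. For $E_8$ there is also a representation of length $14$, in which two factors occur twice. The theorem decides the two open cases of \cite{HS8}, which belong to the local input for the study of the residual spectrum in \cite{HSr}. It also corrects one entry in the arXiv version of \cite{HS7}.

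The size of the Weyl group plays no role in the proof, and no computer is used. We use the geometric description of standard modules due to Kazhdan--Lusztig, Ginzburg and Lusztig. It reduces the question to the geometry of a transverse slice, which here has dimension at most $5$. The main work is to identify these slices. Those of dimension at least $2$ turn out to be spaces of polynomials in one variable, except for one, which is covered by toric varieties.

Several ingredients are not new. Reducibility off the unitary axis can be read from Shahidi's local coefficients, as noted in \cite{HS8}. The decomposition of the dual nilradical under a principal $SL_2$ is used in \cite{He} to locate poles of Eisenstein series. The link between prehomogeneous spaces and algebras of small degree goes back to Wright--Yukie, Casnati and Bhargava; we use it in the form given in \cite{LVW}. An ungraded analogue of the slice $\C^4/S_5$ which appears below is in \cite{FJLS}.

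The contents are as follows:
\begin{itemize}
\item Section \ref{s:prelim} fixes notation and states the results which we quote.
\item Section \ref{s:method} explains how to read the structure of $\pi$ from a slice.
\item Section \ref{s:main} states Theorem \ref{main} and proves it in all cases but one.
\item Appendix \ref{app} treats the representation of length $14$.
\end{itemize}

\section{Preliminaries and Notations}\label{s:prelim}

\subsection{Groups and Characters}
We label the simple roots $\alpha_1,\dots,\alpha_n$ as in Bourbaki, so that $\alpha_4$ is the branch node. Let $P=P_i$ be the maximal parabolic subgroup attached to $\alpha_i$, with Levi subgroup $M$, and let $\bar\omega_i$ be the fundamental weight. Every character of $M$ has the form
\[\Omega=(\chi|\cdot|^s)\circ\bar\omega_i,\]
where $s$ is real and $\chi$ is unitary, of order $k\le\infty$. As in \cite{HS7}, we refer to $\pi=i_M^G(\Omega)$ by the triple $[i,s,k]$. Its contragredient is of the form $[i,-s,k]$ and has the opposite lattice. We therefore assume that $s\ge0$.

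\subsection{The Dual Group}
Let $H$ be the complex dual group, which is adjoint. The weight $\bar\omega_i$ defines an isomorphism $\omega:\C^\times\to Z(M^\vee)$ and a grading $\fh=\bigoplus_j\fh_j$. We write $\omega$ also for the corresponding element of $\fh$. Let $(e,h,f)$ be a principal $\mathfrak{sl}_2$-triple of $M^\vee$. For $j\geq1$, let $D_j$ be the multiset of highest weights of this triple on $\fh_j$. Put
\[C=Z_H\big(\omega(\chi(F^\times))\big),\qquad \sigma=\tfrac12h+s\omega,\qquad L=Z_C(\sigma),\qquad V=\{y\in\fc:[\sigma,y]=y\}.\]
Thus $\fc=\bigoplus_{k\mid j}\fh_j$ and $e\in V$. The group $L$ has finitely many orbits on $V$. We write $L_y$ for the stabilizer of $y$ and $A(y)=\pi_0(L_y)$.

Every $y\in V$ lies in a triple $(y,h_y,f_y)$ in $\fc$ with $h_y\in\fl$ and $[\sigma,f_y]=-f_y$. Put $\nu_y=\sigma-\frac12h_y$. The group $Z_L(y,h_y,f_y)$ is a Levi factor of $L_y$, and $\nu_y$ is a semisimple element of its Lie algebra which it centralizes. Moreover $V=[\fl,y]\oplus V^{f_y}$, and the orbit of $y$ is open if $\nu_y=0$.

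\subsection{Representations and Sheaves}
Let $B$ be a Borel subgroup of $C^\circ$. Let $K$ be the direct image on $V$ of the constant sheaf on
\[\widetilde V=\{(y,gB)\in V\times C/B:\ \sigma,y\in \operatorname{Ad}(g)\mathfrak b\}.\]
For an orbit $O=Ly$ and an irreducible representation $\rho$ of $A(y)$, let $P_{O,\rho}$ be the intersection cohomology complex, shifted so that its restriction to $O$ lies in degree $0$. We write $P_O$ if $\rho$ is trivial. The pair $(O,\rho)$ is \textbf{relevant} if a shift of $P_{O,\rho}$ is a summand of $K$. Put
\[\mathcal K=\bigoplus_{(O,\rho)\text{ relevant}}P_{O,\rho}[-\codim O],\qquad \cA=\Hom^*_{D_L(V)}(\mathcal K,\mathcal K),\qquad E=H^*(\mathcal K_e).\]
The algebra $\cA$ is non-negatively graded, and $\cA^0$ is spanned by the projections onto the summands. The space $E$ is a graded $\cA$-module.

\begin{Thm}\label{KL}
Let $s>0$. The lattice of subrepresentations of $\pi$ is isomorphic to the lattice of $\cA$-submodules of $E$. The factors of $\pi$ are labelled by relevant pairs, and $(O,\rho)$ occurs with multiplicity $\dim H^*(P_{O,\rho})_e$. The socle of $\pi$ is irreducible, and its label is the orbit of $e$.
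\end{Thm}

This is a combination of known results. The cohomological form $\mathbb D$ of the Aubert involution is an exact anti-equivalence on representations of finite length, and $\mathbb D\pi=i_{\bar P}^G(St_M\otimes\Omega^{-1})$; see \cite{SS,BBK}. This is a Langlands standard representation. Up to an automorphism of $H$, its parameter is $(\omega\circ\chi,\sigma,e)$.

The representations of finite length with this cuspidal support form a category equivalent to that of the $\Hom^*_{D_L(V)}(K,K)$-modules of finite length with a fixed central character. Since $A(e)$ is trivial (Lemma \ref{slice}), the standard representation corresponds to the dual of $H^*(K_e)$. See \cite{KL,CG,Lu} and, for arbitrary $F$ and $\chi$, \cite[Theorems C--E]{So1} and \cite[Theorem A]{So2}. Passing from $K$ to $\mathcal K$ is a Morita equivalence. The label of a factor $\tau$ is thus the enhanced Langlands parameter of $\mathbb D\tau$.

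We need two further facts.
\begin{enumerate}
\item[(F1)] The fibres of $\widetilde V\to V$ have no odd cohomology \cite{DLP}. Hence the relevant complexes are even in the sense of \cite{JMW}. By \cite[\S2.2]{JMW}, they restrict on each orbit to sums of shifted local systems, and a morphism $P_{O,\rho}\to P_{O',\rho'}[m]$ between them which is defined on an $L$-stable open set extends to $V$. In particular, every map of equivariant local systems $\cH^{m}(P_{O,\rho})|_{O'}\to\rho'$ is induced by a morphism $P_{O,\rho}\to P_{O',\rho'}[-m]$.
\item[(F2)] A pair $(Ly,\rho)$ is relevant if and only if $\rho$ occurs in the cohomology of the fibre of $\widetilde V$ over $y$ \cite{KL,CG}. So trivial $\rho$ are always relevant. If $k=1$, every pair is relevant, except for the sign character of $S_5$ when $y$ is of type $E_8(a_7)$. Indeed, by localization this cohomology has the same character as that of the Springer fibre, and $A(y)$ embeds in $\pi_0(Z_H(y))$. The Springer correspondence for adjoint groups of type $E_n$ omits only the pair just named \cite[\S13.3]{Ca}.
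\end{enumerate}

\section{The Method}\label{s:method}

Throughout this section $s>0$.

\subsection{The Slice}
Consider the pairs $(j,d)$ with $k\mid j$ and $d\in D_j$, counted with multiplicity. Define a multiset $\bw$ and an integer $\delta$ by
\begin{equation}\label{w}
\bw=(\,j\ :\ d=2js-2\,),\qquad \delta=\#\{(j,d): d=2js\}.
\end{equation}

\begin{Lem}\label{slice}
The group $L_e$ is connected, of dimension $1+\delta$, with maximal torus $\omega(\C^\times)$. This torus acts on $S=e+V^f$ with weights $\bw$. The map $L\times S\to V$ is smooth, and its image is the union of the orbits whose closure contains $e$.
\end{Lem}
\begin{proof}
Since $\nu_e=s\omega$, a Levi factor of $L_e$ is $Z_{M^\vee}(e,h,f)=\omega(\C^\times)$. On a summand of $\fh_j$ of highest weight $d$, the eigenvalues of $\sigma$ on the extreme vectors are $js\pm d/2$. The lowest vector lies in $V$ if and only if $d=2js-2$. The highest vector lies in $\fl$ if and only if $d=-2js$. This gives $\bw$ and $\dim L_e$. The map is submersive at $(1,e)$, and $\omega$ contracts $S$ to $e$. The last claim follows.
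\end{proof}

In place of $S$ we may use any $\omega$-equivariant family in $V$ which is parametrized by an affine space with weights $\bw$ and is transverse to $Le$ at its origin $e$. We call any such family a \textbf{slice}, and we write intersections with $S$ for pull-backs.

Let $O=Ly$ be an orbit which meets $S$. Let $Y_O$ be the normalization of $\overline O\cap S$ in the $A(y)$-covering $L/L_y^\circ\to O$. It is finite over $S$. By smooth base change and contraction,
\begin{equation}\label{IH}
H^*(P_{O,\rho})_e=H^*(S,P_{O,\rho})=\big(IH^*(Y_O)\otimes\rho\big)^{A(y)} .
\end{equation}
We denote by $u_O\in E$ the germ of the constant section $1$ of $\cH^0(P_O)$.

\subsection{Subrepresentations}

\begin{Prop}\label{lattice}
\begin{enumerate}
\item $u_{O'}\in\cA u_O$ if and only if $O'\subset\overline O$.
\item Suppose that each $Y_O$ is connected, and is either smooth or of dimension at most $2$. Then the factors of $\pi$ are the pairs $(O,1)$ with $e\in\overline O$, each occurring once. The subrepresentations correspond to the sets of such orbits which are closed under specialization.
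\item Suppose that $\bw=(j)$. Let $x\in S\setminus\{e\}$, and let $\Gamma$ be the image of $\omega(\mu_j)$ in $A(x)$. Then $\pi$ modulo its socle is semisimple. It contains each relevant $(Lx,\rho)$ with multiplicity $\dim\rho^\Gamma$, and nothing else.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) Let $O'\subset\overline O$. The section $1$ spans a trivial summand of $\cH^0(P_O)|_{O'}$. By (F1), there is a morphism $P_O\to P_{O'}$ which takes $1$ to $1$ on $O'$, hence everywhere. Conversely, suppose that a morphism takes $u_O$ to $u_{O'}$. Restricting to a point of $S\cap O'$ shows that $P_O$ has a non-zero stalk there.

(2) If $Y_O$ is smooth and connected, then $IH^*(Y_O)=\C$ by contraction. If $\dim Y_O\le2$, the support condition confines \eqref{IH} to degrees $0$ and $1$, and (F1) excludes degree $1$. So the $u_O$ form a basis of $E$. Every submodule is stable under $\cA^0$ and is therefore spanned by some of them. Now apply (1).

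(3) Here $Y_{Lx}$ is a disjoint union of lines indexed by $A(x)/\Gamma$. Thus \eqref{IH} gives the multiplicities. The quotient $E/\C u_{Le}$ lies in degree $0$, so $\cA^{>0}$ kills it.
\end{proof}

\subsection{Recognizing a Degenerate Principal Series}
It is often easier to start with a convenient space $V$ and to find the points $e$ inside it.

\begin{Lem}\label{recog}
Let $\sigma\in\fh$ be semisimple with real eigenvalues, and define $L$ and $V$ with $C=H$. Let $y\in V$ lie outside the open orbit, and suppose that a maximal torus $T_y$ of $L_y$ has dimension $1$. Then $M'=Z_H(T_y)$ is a maximal Levi subgroup. If $Z_L(T_y)$ is a torus, or if all factors of $M'$ are of type $A$, then $(\sigma,y)$ is conjugate to the pair attached to some $[i,s,1]$ with $s>0$.
\end{Lem}
\begin{proof}
We may assume that $T_y$ centralizes $(y,h_y,f_y)$. Then $\nu_y\ne0$ spans its Lie algebra. A torus of $M'$ which centralizes the triple also centralizes $\sigma$, so it lies in $T_y$. Hence $Z(M')^\circ=T_y$, and $y$ is distinguished in $M'$. In type $A$, distinguished elements are regular. If $Z_L(T_y)=Z_{M'}(h_y)$ is a torus, then $y$ is again regular, because distinguished elements are even. Finally, conjugate the parabolic subgroup defined by $\nu_y$ to a standard one.
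\end{proof}

\section{The Degenerate Principal Series of $E_n$}\label{s:main}

\subsection{The Structure of the Groups}
Table \ref{data} lists the multisets $D_j$. They are obtained by counting the roots in $\fh_j$ by height. The table also gives $I=2(\sigma,\sigma)$, for the form in which roots have square length $2$. If $\nu_y=0$, then $I$ is the Dynkin index of $y$.

\begin{table}[ht]
\caption{The multisets $D_1;D_2;\dots$ and the number $I$}\label{data}
\begin{tabular}{|c|c|l|l|}\hline
$G$&$i$&$D_1;\ D_2;\ \dots$&$I$\\\hline
$E_6$&1, 6&10,4&$60+\frac83s^2$\\
&2&9,5,3;\ \ 0&$35+4s^2$\\
&3, 5&7,5,3,1;\ \ 4&$21+\frac{20}3s^2$\\
&4&5,3,3,1,1;\ \ 4,2,0;\ \ 1&$9+12s^2$\\\hline
$E_7$&1&15,9,5;\ \ 0&$110+4s^2$\\
&2&12,8,6,4,0;\ \ 6&$56+7s^2$\\
&3&9,7,5,3,1;\ \ 8,4,0;\ \ 1&$36+12s^2$\\
&4&6,4,4,2,2,0;\ \ 6,4,2,2;\ \ 4,2;\ \ 2&$15+24s^2$\\
&5&8,6,4,4,2,0;\ \ 6,4,2;\ \ 4&$24+15s^2$\\
&6&11,9,5,3;\ \ 8,0&$61+8s^2$\\
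&7&16,8,0&$156+3s^2$\\\hline
$E_8$&1&21,15,11,9,3;\ \ 12,0&$182+8s^2$\\
&2&15,11,9,7,5,3;\ \ 12,8,4,0;\ \ 7&$84+16s^2$\\
&3&11,9,7,5,3,1;\ \ 12,8,6,4,0;\ \ 7,5;\ \ 6&$57+28s^2$\\
&4&7,5,5,3,3,1;\ \ 8,6,4,4,2,0;\ \ 7,5,3,1;\ \ 6,4,2;\ \ 3,1;\ \ 4&$25+60s^2$\\
&5&9,7,5,5,3,3,1;\ \ 8,6,4,4,2,0;\ \ 7,5,3,1;\ \ 6,2;\ \ 3&$30+40s^2$\\
&6&12,10,8,6,4,2;\ \ 10,8,6,2;\ \ 10,4;\ \ 2&$64+24s^2$\\
&7&17,15,9,7,1;\ \ 16,8,0;\ \ 1&$157+12s^2$\\
&8&27,17,9;\ \ 0&$399+4s^2$\\\hline
\end{tabular}
\end{table}

We now define the posets which appear in the answer. Fix integers $b>b_1,\dots,b_m\ge0$. A \textbf{type} is a multiset of integer vectors $(a;a_1,\dots,a_m)$, with $a\ge1$ and $0\le a_c\le a$, such that the entries $a$ add up to $b$ and, for each $c$, the entries $a_c$ add up to at most $b_c$. Let $\cP(b;b_1,\dots,b_m)$ be the set of types. It is ordered so that one moves down by replacing two vectors by their sum, or by raising one entry $a_c$ by $1$. For example, $\cP(b)$ is the set of partitions of $b$ ordered by refinement, and $\cP(2;1)$ is a diamond.

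Let $\mathcal T$ be the poset with a top, a bottom and three incomparable elements between them. Finally, let $\mathcal Q$ be the poset on the following $14$ symbols, arranged in six layers.
\[
\begin{array}{c|c|c|c|c|c}
0&1&2&3&4&5\\\hline
u_{1^5}&u_{21^3}&u_{31^2},\ u_{2^21}&u_{41},\ u_{32}&u_5,\ u_Q&u_R\\
&&\xi_{1^5}&\xi_{21^3},\ \xi'_{21^3}&\xi_{31^2},\ \xi_{2^21}&
\end{array}
\]
Each element lies above all elements of the later layers, with three exceptions: no $\xi$ or $\xi'$ lies above a $u_\lambda$ with $\lambda$ a partition; $u_{32}$ does not lie above $u_Q$; and $u_{41}$ does not lie above $\xi_{2^21}$.

\subsection{Main Theorem}

\begin{Thm}\label{main}
Let $\pi=[i,s,k]$ be a degenerate principal series of $G$.
\begin{enumerate}
\item Let $s=0$. Then $\pi$ is irreducible, except for
\[E_7:\ [2,0,2],\ [4,0,2],\ [5,0,2],\ [7,0,2];\qquad E_8:\ [6,0,1],\ [6,0,2].\]
Each of these is the direct sum of two inequivalent irreducible representations.
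\item Let $s>0$, and let $\bw$ be given by \eqref{w} and Table \ref{data}. The lattice of subrepresentations of $\pi$ is the lattice of lower sets of a finite poset, whose elements are the Jordan--H\"older factors of $\pi$ counted with multiplicity. The poset is as follows.
\begin{enumerate}
\item If $\bw$ is empty, then $\pi$ is irreducible.
\item If $\bw$ has one entry, the poset consists of a bottom element and $r$ incomparable elements above it. Here $r=1$, except that $r=3$ for $[4,\frac12,3]$ in $E_6$, and $r=2$ for
\begin{align*}
E_7:&\ [2,1,1],\ [2,2,2],\ [5,2,2],\ [4,\tfrac12,4];\\
E_8:&\ [1,\tfrac52,1],\ [2,\tfrac12,1],\ [3,\tfrac12,2],\ [7,\tfrac32,1].
\end{align*}
\item If $\bw$ has at least two entries, the poset is given in Table \ref{answer}.
\end{enumerate}
\item The representation $\pi$ is multiplicity free, except for $[4,\pm\frac12,1]$ in $E_8$. In that case $u_{21^3}\cong\xi_{21^3}$ and $u_{31^2}\cong\xi_{31^2}$, and there are no other isomorphisms between the factors.
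\end{enumerate}
\end{Thm}

\begin{table}[ht]
\caption{All cases in which $\bw$ has at least two entries}\label{answer}
\small
\begin{tabular}{|c|c|c|>{\raggedright\arraybackslash}p{1.5cm}|>{\raggedright\arraybackslash}p{2.9cm}|>{\raggedright\arraybackslash}p{4.5cm}|}\hline
$\bw/\gcd(\bw)$&Poset&Length&$E_6$&$E_7$&$E_8$\\\hline
$(2,3)$&$\cP(3)$&3&$[4,\frac12,1]$&$[3,\frac12,1]$&$[2,\frac32,1]$ $[6,1,1]$ $[7,\frac12,1]$\\\hline
$(1,2)$&$\cP(2;1)$&4&$[3,\frac32,1]$ $[5,\frac32,1]$&$[3,\frac32,1]$ $[3,\frac52,1]$ $[5,2,1]$ $[6,\frac52,1]$&$[2,\frac52,1]$ $[2,\frac72,1]$ $[3,\frac52,1]$ $[3,\frac72,1]$ $[6,3,1]$ $[7,\frac92,1]$ $[4,1,1]$ $[4,1,2]$ $[4,\frac12,3]$ $[5,1,1]$ $[5,1,2]$ $[5,\frac12,2]$\\\hline
$(1,1)$&$\mathcal T$&5&$[4,\frac52,1]$&$[4,3,1]$ $[5,3,1]$ $[4,1,2]$&$[4,\frac72,1]$ $[5,\frac72,1]$ $[4,\frac32,2]$ $[5,\frac32,2]$\\\hline
$(1,2,3)$&$\cP(3;1)$&7&&$[5,1,1]$&$[3,\frac32,1]$ $[6,2,1]$ $[4,\frac12,2]$\\\hline
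$(1,1,2)$&$\cP(2;1,1)$&9&$[4,\frac32,1]$&$[4,2,1]$&$[4,\frac52,1]$ $[5,\frac52,1]$\\\hline
$(1,2,2,3)$&$\cP(3;2)$&11&&$[4,1,1]$&$[4,\frac32,1]$ $[5,\frac32,1]$\\\hline
$(2,3,4,5)$&$\cP(5)$&7&&&$[5,\frac12,1]$\\\hline
$(2,3,4,5,6)$&$\mathcal Q$&14&&&$[4,\frac12,1]$\\\hline
\end{tabular}
\end{table}

The proof also gives the label $(O,\rho)$ of each factor. In all rows of Table \ref{answer} but the last, the poset is the set of orbits whose closure contains $e$, and $\rho$ is trivial.

The socle of $[i,-s,k]$ corresponds to the maximal elements of the poset. This decides the two cases left open in \cite{HS8}.

\begin{Cor}
For $E_8$, the representation $[2,-\frac12,1]$ has length $3$ and its socle has length $2$. The representation $[5,-\frac12,1]$ has length $7$ and its socle is irreducible.
\end{Cor}

\begin{Remark}
The November 2019 arXiv version of \cite{HS7} lists $[5,0,2]$ as irreducible; we have not compared it with the journal version. The argument there takes the principal series of $SL_4(F)$ attached to $\chi\circ(\bar\omega_1+\bar\omega_2+\bar\omega_3)$ to be irreducible. That representation is reducible, since it is the restriction of the representation $\chi\times1\times\chi\times1$ of $GL_4(F)$, which is stable under twisting by $\chi$.
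\end{Remark}

\subsection{Proof of Theorem \ref{main} -- Part I, the Unitary Axis and $k=1$}

\subsubsection{The case $s=0$}
By duality we may replace $\Omega$ by $St_M\otimes\Omega$. We use Harish-Chandra's criterion for a discrete series representation of a maximal Levi subgroup \cite{Si,Wa}. The induced representation is reducible if and only if the inducing representation is fixed by a non-trivial element of $N_G(M)/M$ and the Plancherel measure does not vanish. It is then a sum of two inequivalent irreducible representations.

The first condition says that $P$ is self-associate and $k\le2$. Only $P_1,P_3,P_5,P_6$ in $E_6$ fail to be self-associate. The Plancherel measure is a product of rank one factors over the roots in $\bigoplus_{j>0}\fh_j$. Up to a non-zero constant, the product telescopes to
\[\prod_{j\geq 1}\prod_{d\in D_j}\frac{L(1+js+d/2,\chi^j)\,L(1-js+d/2,\chi^{-j})}{L(js-d/2,\chi^j)\,L(-js-d/2,\chi^{-j})}.\]
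This vanishes at $s=0$ if and only if $0\in D_j$ for some $j$ divisible by $k$. Table \ref{data} now gives (1).

From now on $s>0$. If $\bw$ is empty, then $Le$ is open and $\dim E=1$. This proves (2a).

\subsubsection{The case $k=1$, $\bw=(j)$}\label{dim1}
Let $x$ and $\Gamma$ be as in Proposition \ref{lattice}(3). Then $\dim L_x=\delta$ by Lemma \ref{slice}. The number of positive roots of $L$ is
\[\kappa=\#\{(j',d):d\in D_{j'},\ d-2j's\in2\mathbb Z_{\ge0}\}.\]

Suppose first that $\nu_x=0$. Then $L_x$ is the reductive centralizer of $x$ in $H$. By the standard tables \cite{Ca,Dy}, the orbits whose reductive centralizer is disconnected and of dimension at most $1$ have the following Dynkin indices.
\begin{equation}\label{list}
\begin{array}{c|c|c|c|c}
&S_2&S_3&S_5&\C^\times.2\\\hline
E_6&36&&&\\
E_7&111,\ 63&39&&84\\
E_8&400,\ 280,\ 232,\ 184&160,\ 120,\ 88&40&64,\ 70,\ 85,\ 112
\end{array}
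\end{equation}
Distinguished orbits are determined by their indices.

Suppose next that $\nu_x\ne0$ and $\delta=1$. We claim that $A(x)\ne1$ implies $\kappa\ge4$. As in Lemma \ref{recog}, $x$ is distinguished in the maximal Levi subgroup $M'=Z_H(\nu_x)$, and $A(x)$ is its component group in the adjoint group of $M'$. If this group is non-trivial, then $x$ has a component of type $E_6(a_3)$, $E_7(a_3)$, $E_7(a_4)$ or $E_7(a_5)$. In each case $L\cap M'$ has at least three positive roots. If $L\subset M'$, then $Z(M')$ acts trivially on $V=[\fl,x]$. It is then a maximal torus of $L_e$, which contradicts $j>0$. The claim follows.

We now compute $\delta$, $\kappa$ and $I$ from Table \ref{data} at each point with $\bw=(j)$.

If $\delta=0$, then $\nu_x=0$, the group $A(x)=L_x$ is finite, and $\Gamma$ has order $j$. The number $I$ appears in \eqref{list} only in the following cases, written as $[i,s]$:
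\begin{itemize}
\item $A(x)=S_2$ and $j=2$: the points $[2,\frac12]$ in $E_6$; $[1,\frac12]$, $[6,\frac12]$ in $E_7$; and $[1,\frac12]$, $[1,\frac72]$, $[7,\frac52]$, $[8,\frac12]$ in $E_8$. Here $\Gamma=A(x)$, so $r=1$.
\item $A(x)=S_2$ and $j=1$: the points $[2,1]$ in $E_7$, and $[1,\frac52]$, $[7,\frac32]$ in $E_8$. Both characters occur, so $r=2$.
\item $A(x)=S_3$ and $j=2$: the point $[2,\frac12]$ in $E_8$, where $x$ is of type $E_8(b_6)$. The trivial and the two-dimensional representation occur once each, so $r=2$.
\end{itemize}
All these pairs are relevant by (F2). At the other points with $\delta=0$ we have $A(x)=1$.

If $\delta>0$, then with five exceptions one finds that $\delta=1$, that $\kappa\le3$, and that $I$ is not in the last column of \eqref{list}. Hence $A(x)=1$. The exceptions are
\[E_7:\ [2,2],\ [4,\tfrac12];\qquad E_8:\ [3,\tfrac12],\ [3,1],\ [6,\tfrac12].\]
In each of them the triple $[i,s,j]$ has $\delta=0$. So a generator $t$ of $\omega(\mu_j)$ has finite centralizer in $L_x$. It follows that $\nu_x=0$ and that $t\notin L_x^\circ$. Moreover $|A(x)|=2$. This follows from \eqref{list}, except at $[4,\frac12]$, where $\delta=2$, $I=21$ and $x$ is of type $A_4+A_1$. Hence $\Gamma=A(x)$ and $r=1$.

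\subsubsection{Divisors on the projective line}\label{models}
For a set $J$ of indices, let $\sigma$ vanish on $\alpha_j$ for $j\in J$ and equal $1$ on the other simple roots. Then $L$ is the standard Levi subgroup of type $J$. The space $V$ is the sum of the irreducible $L$-modules with lowest weights $\alpha_j$, $j\notin J$. We use the following sets $J$, written as strings of digits. The parameters $(b,m)$ are explained below.
\[
\begin{array}{c|c|c|c|c}
\text{Model}&(b,m)&E_6&E_7&E_8\\\hline
\text{(a)}&(2,1)&&2357&\\
&(2,2)&235&235&235,\ 2357\\
&(3,0)&12356&&\\
&(3,1)&&12356&12356,\ 123568\\\hline
\text{(b)}&(2,1)&&2356&2356,\ 23568\\
&(3,0)&&&123567\\\hline
\text{(c)}&&4&4,\ 46&4,\ 46
\end{array}
\]

In (a) and (b), $V$ is the space of diagrams
\[\cdots\to B_2\to B_1\overset{\xi}{\Longrightarrow}B_1'\to B_2'\to\cdots,\qquad \xi\in\C^2\otimes\Hom(B_1,B'_1).\]
The dimensions of the $B_c$ are the sizes of the blocks which $J$ cuts out of $GL_3$, with roots $\alpha_3,\alpha_1$. Those of the $B_c'$ come in the same way from $GL_{n-3}$, with roots $\alpha_5,\dots,\alpha_n$. The group $L$ is the image of the product of $GL_2$ and the general linear groups of these spaces.

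We restrict to the open set where the single arrows have maximal rank. The groups $GL(B_c)$ and $GL(B_c')$ with $c\ge2$ act freely there. Dividing by them replaces each arm by a line or a hyperplane in $B_1$ or $B_1'$, or by nothing.

(a) Here $\dim B_1=\dim B_1'=b$, and the arms give $m$ subspaces. We restrict further to those $\xi$ for which the cokernel of $B_1\otimes\cO(-1)\to B_1'\otimes\cO$ on $\PP^1$ is a line bundle $\mathcal F$ on a divisor $Z$ of degree $b$. Then $B_1\cong H^0(\mathcal F(-1))$ and $B'_1=H^0(\mathcal F)$. Up to $GL(B_1)\times GL(B_1')$, the pencil $\xi$ is determined by $Z$, and its stabilizer is $\cO_Z^\times$.

Transposing $\xi$ if necessary, we may assume that the subspaces are lines. Each of them is spanned by a section $v_c$ of a line bundle on $Z$. Up to units, $v_c$ is determined by its zero scheme $Z_c\subsetneq Z$. The units which preserve its line form, modulo scalars, the connected group $\{g:gv_c=v_c\}$. If $m=2$, then $b=2$, and the subgroup of $PGL_2$ which acts trivially on $Z$ acts on $\cO(1)|_Z$ through an isomorphism onto $\cO_Z^\times/\C^\times$. So $v_1$ and $v_2$ can be multiplied by independent units.

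(b) Here $\dim B_1=b$ and $\dim B_1'=b+1$. We restrict to pencils all of whose non-zero members are injective. By Kronecker's classification these form one orbit, that of the multiplication $\C^2\otimes S^{b-1}\C^2\to S^b\C^2$, with stabilizer $PGL_2$. The line or hyperplane in $B_1'$ is a divisor $Z$ of degree $b$. If $m=1$, the line in $B_1$ is a point of $\PP^1$, and we let $Z_1$ be its intersection with $Z$.

In both models, attach to each point of $Z$ the vector of its multiplicities in $Z,Z_1,\dots,Z_m$. At most three points of $\PP^1$ are involved. Hence the orbits are classified by the resulting multisets, and $A(y)$ is the group of permutations of the points of $Z$ which preserve the vectors.

Let $y$ be the point with $Z=b\cdot0$ and $Z_c=b_c\cdot0$. A maximal torus $T_y$ of its stabilizer is the group which scales the coordinate $z$. It acts with distinct weights on each space in the diagram, so $Z_L(T_y)$ is a torus and Lemma \ref{recog} applies. A slice at $y$ is given by
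\begin{equation}\label{poly}
p=z^b+p_2z^{b-2}+\dots+p_b,\qquad v_c\text{ monic of degree }b_c,
\end{equation}
where $Z=\{p=0\}$. Indeed, modulo units, the first order deformations are those of $p$ and those of $v_c$ modulo $z^{b_c}$. Of the vector fields on $\PP^1$, only the translation acts non-trivially on them. Thus $\bw$ is the union of $(2,\dots,b)$ and the $(1,\dots,b_c)$.

The orbits which meet the slice are the types in $\cP(b;b_1,\dots,b_m)$. For a type with vectors $(a_l;a_{l1},\dots,a_{lm})$, consider the affine space of factorizations
\[p=\prod_l(z-z_l)^{a_l},\qquad v_c=r_c\prod_l(z-z_l)^{a_{lc}},\qquad \sum_la_lz_l=0,\quad r_c\text{ monic}.\]
It is finite over the slice, and over the orbit it is the $A(y)$-covering. Hence it is $Y_O$. Its image consists of the types which lie below the given one. By Proposition \ref{lattice}(2), the poset is $\cP(b;b_1,\dots,b_m)$. Entries $b_c=0$ may be omitted.

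(c) Here $V$ is a space of representations of a quiver with three arms, attached to a central space $\C^2$. Where all arrows have maximal rank, each arm gives a line in $\C^2$, and the quotient is $(\PP^1)^3/PGL_2$. All stabilizers are connected. Lemma \ref{recog} applies to the point where the three lines coincide. A slice is $\{z_1+z_2+z_3=0\}$, and the orbit closures meet it in linear subspaces. Hence $\bw=(1,1)$ and the poset is $\mathcal T$.

Distinct sets $J$, or distinct orbits for the same $J$, give non-conjugate pairs $(\sigma,y)$ and hence distinct triples. The number of triples obtained for each $\bw$ is as follows.
\[
\begin{array}{c|cccccc}
&(2,3)&(1,2)&(1,1)&(1,2,3)&(1,1,2)&(1,2,2,3)\\\hline
E_6&1&2&1&0&1&0\\
E_7&1&4&2&1&1&1\\
E_8&3&6&2&2&2&2
\end{array}
\]
By Table \ref{data}, these are exactly the numbers of triples $[i,s,1]$ with these $\bw$. So all of them have been treated. For $k=1$ there remain the triples $[4,\frac12,1]$, $[5,\frac12,1]$, $[4,1,1]$ and $[5,1,1]$ of $E_8$. The last two have $\bw=(2,4)$ and are treated in Part II.

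\subsubsection{Algebras of degree five}\label{quintic}
In $E_8$, let $J$ consist of all indices except $5$. Then $V=\C^4\otimes\wedge^2\C^5$, and $L$ is the image of $GL_4\times GL_5$. By \cite[Proposition 4.8]{LVW}, there is an $L$-stable open set $V^\circ\subset V$ such that $[V^\circ/L]$ is the stack of Gorenstein algebras of degree $5$. (The group used there acts faithfully on $V$, with image $L$.) Thus the orbits in $V^\circ$ are isomorphism classes of algebras, the stabilizers are automorphism groups, and graded miniversal deformations are slices.

Consider the algebras $\C[z]/(z^5)$ and $R=\C[x,y]/(xy,x^2+y^3)$, graded by $\deg z=1$, $\deg x=3$ and $\deg y=2$. In both cases the grading torus is a maximal torus of the automorphism group. The miniversal deformations are \eqref{poly} with $b=5$ and $m=0$, and
\begin{equation}\label{versal}
xy+a_5=0,\qquad x^2+y^3+a_2y^2+a_3x+a_4y+a_6=0 .
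\end{equation}
Their weights are $(2,3,4,5)$ and $(2,3,4,5,6)$. The weight $5$ occurs in $\fh$ only for $i=4,5$, and these Levi subgroups are of type $A$. By Lemma \ref{recog} and Table \ref{data}, the two algebras correspond to $[5,\frac12,1]$ and $[4,\frac12,1]$ respectively.

The automorphism group of $\C[z]/(z^a)$ is connected. So for a deformation of $\C[z]/(z^5)$, the group $A(y)$ consists of the permutations of points of equal multiplicity. The argument following \eqref{poly} shows that $[5,\frac12,1]$ has poset $\cP(5)$. The algebra $R$ is treated in Appendix \ref{app}.

\subsection{Proof of Theorem \ref{main} -- Part II, the Remaining Cases}
Let $k>1$, and suppose that $\bw$ is not empty. Then $\fc$ is semisimple, and its simple roots are those of $M^\vee$ together with the lowest weight $\beta$ of $\fh_k$. Let $t=\omega(e^{2\pi\sqrt{-1}/k})$. The group $L$, the space $V$, the slice and the stabilizers are the fixed points of $t$ on the corresponding objects for $k=1$.

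At the points $[4,\frac12]$ of $E_7$ and $[4,1]$, $[5,1]$, $[6,\frac12]$ of $E_8$, Table \ref{data} shows that $\exp(2\pi\sqrt{-1}\sigma)=\omega(-1)$. At these points $L$, $V$ and the relevant pairs are therefore the same for $k=1$ and $k=2$.

\subsubsection{Connected $C$}
The centre of $C$ is finite and acts trivially on $\widetilde V$, so we may replace $C$ by its adjoint group. Let $\fc'$ be the simple factor which contains $\beta$. On the other factors $e$ is regular and $\sigma=h/2$, so they do not affect $E$. We are reduced to $\fc'$ with trivial character, the parabolic subgroup attached to $\beta$, and the parameter $s'=ks$.

\emph{Type $E$.} This occurs only in $E_8$. The triples $[3,s,2]$, $[4,s,2]$, $[7,s,2]$ reduce to $[2,2s,1]$, $[5,2s,1]$, $[7,2s,1]$ in $E_7$. The triples $[4,s,3]$, $[6,s,3]$ reduce to $[3,3s,1]$, $[1,3s,1]$ in $E_6$. Part I gives the stated answer. This includes $[3,\frac12,2]$, and also $[4,1,2]$ and hence $[4,1,1]$.

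\emph{Type $A$.} Here $\bw$ has one entry. The space $V$ is a space of quiver representations, so all stabilizers are connected and $r=1$.

\emph{Type $D$.} The Levi subalgebra is $\mathfrak{gl}_a\times\mathfrak{so}_{2l-2a}\subset\mathfrak{so}_{2l}$, with $(l,a)$ as follows.
\begin{itemize}
\item In $E_7$, for $k=2$ and $i=3,4,6$, it is $(6,6)$, $(6,3)$, $(6,1)$.
\item In $E_8$, for $k=2$ and $i=1,2,5,6$, it is $(8,1)$, $(8,8)$, $(8,5)$, $(8,3)$.
\item In $E_8$, for $k=4$ and $i=5$, it is $(5,5)$.
\end{itemize}
In the usual coordinates,
\[\sigma=\big(s'+\tfrac{a-1}2,\dots,s'-\tfrac{a-1}2;\ l-a-1,\dots,1,0\big).\]

Suppose that $\bw$ has one entry. On $\C^{2l}$, the element $e$ has at most four Jordan blocks, and hence so does $x$. The stabilizer of $(\sigma,x)$ in the adjoint group is connected unless $x$ has four blocks of odd size on $\ker\nu_x$. In that case $\sigma$ has the eigenvalue $0$ with multiplicity $4$. This forces $(l,a,s')$ to be $(6,3,1)$ or $(8,3,1)$, since $(8,5,1)$ and $(8,5,2)$ have two entries in $\bw$. These are $[4,\frac12,2]$ in $E_7$ and $[6,\frac12,2]$ in $E_8$, which agree with the case $k=1$. So $r=1$ throughout.

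Four cases remain, each with a slice of dimension $2$.

\emph{The triple $[5,1,2]$ of $E_8$, and hence $[5,1,1]$.} Take $\sigma=(4,3,2,2,1,1,0,0)\in\mathfrak{so}_{16}\subset\fh$. The roots outside $\mathfrak{so}_{16}$ are not integral on $\sigma$. The space $V$ is as in model (a), with dimensions $(2)$ and $(2,2,1,1)$ along the arms, so $(b,m)=(2,1)$. By Lemma \ref{recog}, the point with $b_1=1$ comes from a triple $[i,s,1]$ with a slice of dimension $2$ and with integral roots of type $D_8$. The only such triple is $[5,1,1]$. Its poset is therefore $\cP(2;1)$.

\emph{The triple $[5,\frac12,2]$ of $E_8$.} The slice consists of the algebras $\C[z]/(z^5+p_2z^3+p_4z)$, on which $t$ acts by $z\mapsto-z$. There are four orbits, given by the partitions $1^5$, $31^2$, $2^21$ and $5$. The centralizers of $t$ have component groups $W(B_2)$, $S_2$, $S_2$ and $1$. Writing the roots as $0,\pm z_1,\pm z_2$, we see that the $Y_O$ are a plane, two lines and a point. The poset is a diamond.

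\emph{The triples $[4,1,2]$ of $E_7$ and $[5,\frac32,2]$ of $E_8$.} The slice consists of the pairs $p=z^3+p_2z$, $v_1=z^2+q$ in model (a). The types are constant and distinct on the origin, on the three punctured lines $q=0$, $q=p_2$, $p_2=0$, and on the complement of the lines. On the three lines, the stabilizers for $k=1$ are $\C^\times\times\langle t\rangle$, $(\C^\times)^2\rtimes\langle t\rangle$ with $t$ exchanging the factors, and a Borel subgroup of $PGL_2$. On the complement the stabilizer is $S_3$. In each case $t$ generates the component group of its own centralizer. Since $t$ is the monodromy along an orbit of $\omega(\C^\times)$, each $Y_O$ is connected. The poset is $\mathcal T$.

\subsubsection{Disconnected $C$}
The element $t$ is conjugate to a vertex of the fundamental alcove, and $\pi_0(C)$ is the stabilizer of that vertex in $\pi_1(H)$. Thus $C$ is disconnected only for $\fc$ of type $3A_2$ in $E_6$, with three components, and for $\fc$ of type $A_7$ or $2A_3+A_1$ in $E_7$, with two components. The triples concerned are
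\[E_6:\ [4,\tfrac12,3];\qquad E_7:\ [4,\tfrac12,4],\ [2,2,2],\ [5,2,2],\ [5,\tfrac32,2],\ [5,1,2].\]
For each of them $\bw$ has one entry.

Since $C^\circ$ is of type $A$, the stabilizer of $x$ in $L^\circ$ is connected modulo $Z(C^\circ)\subset\omega(\mu_j)$. Hence $A(x)/\Gamma=L/L^\circ$. All characters of this group are relevant, because $L/L^\circ$ permutes the components of $C/B$ freely.

In the first four cases $\sigma$ is half the neutral element of a principal triple of $\fc$. Its $C^\circ$-class is stable under $C$, so $L/L^\circ=\pi_0(C)$, and $r=3,2,2,2$. In the last two cases the eigenvalues of $\sigma$ on $\C^8$ are, up to a shift, $\{-2,\dots,2\}\cup\{2,3,4\}$ and $\{-2,\dots,2\}\cup\{1,2,3\}$. Neither multiset is symmetric, so the outer automorphism of $\mathfrak{sl}_8$ moves the class of $\sigma$. Hence $L=L^\circ$ and $r=1$.

Together with Appendix \ref{app}, this proves (2). In every case outside the appendix the labels found are pairwise distinct, which proves (3).\qed

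\appendix
\section{The Representation $[4,\frac12,1]$ of $E_8$}\label{app}

\subsection{The Orbits}
We use the slice $S=\C^5$ given by \eqref{versal}. Outside the $a_2$-axis, one of the two equations defines a smooth curve at each point of the fibre. The algebra is then a product of algebras $\C[z]/(z^{\lambda_i})$, for a partition $\lambda$ of $5$. Let $O_\lambda$ be its orbit. If $\lambda$ has $r$ parts, then $O_\lambda\cap S$ has pure dimension $r$.

On the punctured $a_2$-axis the algebra is $Q\times\C$, with $Q\cong\C[x,y]/(xy,x^2+y^2)$. Its automorphism group has two components, according to whether the two square-zero lines in the cotangent space of $Q$ are exchanged. The element $\omega(-1)$ acts by $x\mapsto-x$ and exchanges them. So $Y_Q$ is connected, and the orbit $O_Q$ contributes only the vector $u_Q$ to $E$. The origin contributes $u_R$. Note that $O_Q\subset\overline{O_{41}}$, while $O_Q\not\subset\overline{O_{32}}$.

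\subsection{The Coverings are Toric}
If $a_5\ne0$, we eliminate $x=-a_5/y$ and obtain the quintic
\[y^5+a_2y^4+a_4y^3+a_6y^2-a_3a_5y+a_5^2.\]
Let $(x_i,y_i)$ be the points of a fibre of type $\lambda$. Then
\begin{equation}\label{torus}
\prod_iy_i^{\lambda_i}=-a_5^2,\qquad x_iy_i=-a_5,\qquad a_3=-\sum_i\lambda_ix_i,
\end{equation}
and $a_2,a_4,a_6$ are polynomials in the $y_i$.

If $a_5=0$, the points lie on the coordinate axes. Either one of them is the origin, or the product of the two non-zero $x$-coordinates is minus the product of the three non-zero $y$-coordinates. Hence $O_\lambda\cap S\cap\{a_5=0\}$ has dimension less than $r$.

Some $\lambda_i$ is odd, so the first equation in \eqref{torus} defines a translate of an $r$-dimensional torus. The functions $x_i,y_i$ are monomials on it. They are integral over $S$, and they generate a ring which contains the coordinates of $S$. Therefore $Y_\lambda=Y_{O_\lambda}$ is the affine toric variety of the cone over the polytope
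\[\Pi_\lambda=\Big\{v\in[0,1]^r:\ \sum_i\lambda_iv_i=2\Big\}.\]
Here $v_i$ is the valuation of $y_i$ divided by that of $a_5$. The group $A(y)$ permutes the coordinates with equal $\lambda_i$.

The intersection cohomology of such a variety is even, and its Poincar\'e polynomial is the $g$-polynomial of the polytope \cite{St,Fi}. Thus $IH^0=\C$, the dimension of $IH^2$ is the number of vertices minus $r$, and $IH^{m}=0$ for $m\ge r$. The polytope $\Pi_{1^5}$ is a hypersimplex with $10$ vertices, $30$ edges and triangular $2$-faces. Hence $\dim IH^4(Y_{1^5})=30-4\cdot10+10=0$.

For $r\ge3$, the support condition shows that $IH^2(Y_\lambda)$ injects into the cohomology of the complement of any closed set of codimension at least $2$. The union of the toric orbits of codimension at most $1$ has $H^2=\Cl(Y_\lambda)\otimes\C$. By comparing dimensions, we get
\[IH^2(Y_\lambda)=\Cl(Y_\lambda)\otimes\C=\{\text{functions on the vertices of }\Pi_\lambda\}/\{\text{affine functions}\}.\]

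Let $D_{ij}\subset Y_\lambda$ be the divisor on which the points $i$ and $j$ coincide. The divisor of $y_i-y_j$ shows that the class of $D_{ij}$ is the function $-\min(v_i,v_j)$. With $\eps_i$ the standard basis, this gives the following table.
\[
\begin{array}{c|l|l|c}
\lambda&\text{Vertices}&\text{Classes}&IH^2\\\hline
1^5&\eps_i+\eps_j&\text{the $D_{ij}$ span},\ \sum_jD_{ij}=0&(3,2)\\\hline
21^3&\eps_1,\ \frac12\eps_1+\eps_i,\ \eps_i+\eps_j\ \ (i,j\ge2)&\text{basis }D_{23},D_{24},D_{34};&1\oplus\mathrm{std}\\
&&2D_{1i}=-\sum_{j\ge2}D_{ij}&\\\hline
31^2&\frac23\eps_1,\ \frac13\eps_1+\eps_i\ (i\geq 2),\ \eps_2+\eps_3&3D_{12}=3D_{13}=-D_{23}\ne0&1\\\hline
2^21&\eps_i,\ \frac12\eps_i+\eps_3\ \ (i=1,2)&D_{13}=-D_{23}\ne0,\ D_{12}=0&\mathrm{sgn}
\end{array}
\]
The last column is the decomposition under $A(y)=S_5,S_3,S_2,S_2$. All these pairs are relevant by (F2).

By \eqref{IH}, $E$ has a basis which consists of the seven $u_\lambda$, of $u_Q$ and $u_R$, and of five vectors
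\[\xi_{1^5},\quad \xi_{21^3},\quad \xi'_{21^3},\quad \xi_{31^2},\quad \xi_{2^21}.\]
These five correspond, in order, to the irreducible summands in the last column. So $\pi$ has length $14$. The only repeated labels are $(O_{21^3},1)$ and $(O_{31^2},1)$. The degrees of the basis vectors in $E$ are the layers of $\mathcal Q$.

\subsection{The Subrepresentations}
Write $\eta\to\eta'$ if $\eta'\in\cA\eta$. For distinct basis vectors this forces the degree to increase. We show that $\to$ is the order of $\mathcal Q$. The relations among the vectors $u$ are given by Proposition \ref{lattice}(1). Every basis vector leads to $u_R$, which spans the socle.

Let $U=\bigcup_\lambda O_\lambda$, an open subset of $V$. Put $P_\lambda=\bigoplus_\rho\rho^*\otimes P_{O_\lambda,\rho}$. Over $U$, this is the direct image of the constant sheaf on the smooth variety of ordered decompositions $\sum\lambda_iz_i$ of the fibre. If $\mu$ arises from $\lambda$ by merging the parts $i$ and $j$, then the variety for $\mu$ is the smooth divisor $D_{ij}$ in the variety for $\lambda$. This gives a Gysin morphism $P_\mu\to P_\lambda[2]$ and a restriction morphism $P_\lambda\to P_\mu$ over $U$. By (F1), their relevant components extend to $V$. By the injectivity noted above, their effect on $E$ can be computed over $U\cap S$.

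\emph{Gysin morphisms.} These send $u_\mu$ to the class of $D_{ij}$. Taking isotypic components in the table, we obtain
\[u_{21^3}\to\xi_{1^5};\qquad u_{31^2},u_{2^21}\to\xi_{21^3},\xi'_{21^3};\qquad u_{41},u_{32}\to\xi_{31^2};\qquad u_{32}\to\xi_{2^21}.\]

\emph{Restriction morphisms.} These send each $D_{i'j'}$ other than $D_{ij}$ to the divisor of the corresponding pair of points of $\mu$.
\begin{itemize}
\item The map from $1^5$ to $21^3$ is onto. Hence $\xi_{1^5}\to\xi_{21^3},\xi'_{21^3}$.
\item Merge the points $1$ and $2$ of $21^3$. The invariant class $D_{23}+D_{24}+D_{34}$ goes to $\frac13D_{23}$, and the class $D_{23}-D_{34}\in\mathrm{std}$ goes to $-\frac43D_{23}$. Hence $\xi_{21^3},\xi'_{21^3}\to\xi_{31^2}$.
\item Merge the points $2$ and $3$ of $21^3$. The invariant class $D_{12}+D_{13}+D_{14}$ and the class $D_{14}-D_{12}\in\mathrm{std}$ both go to $D_{13}$. Hence $\xi_{21^3},\xi'_{21^3}\to\xi_{2^21}$.
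\end{itemize}

\emph{The orbit $O_Q$.} For $i=2,3,4$, the face $v_i=0$ of $\Pi_{21^3}$ is a quadrilateral, and its toric orbit lies over the $a_2$-axis. Let $\{i,j,l\}=\{2,3,4\}$. On this face, $\min(v_j,v_l)$ is not affine, while the other two minima vanish. So $D_{23},D_{24},D_{34}$ have linearly independent images in the stalk of $\cH^2(P_{21^3})$ at a point of $O_Q$. These images are values of equivariant sections, since they come from Gysin morphisms. Hence any non-zero class in $IH^2(Y_{21^3})$ is detected by an equivariant map from $\cH^2(P_{21^3})|_{O_Q}$ to the trivial local system. By (F1), $\xi_{21^3},\xi'_{21^3}\to u_Q$.

\emph{Excluded relations.} The sheaves $\cH^2(P_\lambda)$ vanish on $U$, whereas $u_\mu$ is non-zero at the points of $O_\mu\cap S$. So no $\xi$ or $\xi'$ leads to a $u_\mu$. Next, a morphism $P_{41}\to P_{2^21}[2]$ sends $u_{41}$ to a class which, over $U$, is supported on the irreducible divisor $D_{12}$. That class is a multiple of $D_{12}=0$. So $u_{41}$ does not lead to $\xi_{2^21}$. Finally, $u_{32}$ does not lead to $u_Q$, by Proposition \ref{lattice}(1).

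All other relations of $\mathcal Q$ follow by transitivity. So $\to$ is the order of $\mathcal Q$.

It remains to see that every submodule is spanned by basis vectors. A submodule is stable under $\cA^0$, so only the two repeated labels need attention. Suppose that it contains $u_\lambda+c\,\xi_\lambda$, with $\lambda=21^3$ or $31^2$. Since $u_\lambda\to\xi_\lambda$, there is an endomorphism of $P_{O_\lambda}$ of degree $2$ which sends $u_\lambda$ to $\xi_\lambda$. It kills $\xi_\lambda$ for reasons of degree. So the submodule contains $\xi_\lambda$, and hence also $u_\lambda$. The subrepresentations of $\pi$ therefore correspond to the lower sets of $\mathcal Q$.\qed

\end{document}
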